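\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ZZ}{\mathbb Z}
\title{Counting tiles in $[n]^d$ by partitioning the box}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ghosal, Lim and Tzalik proved that $O_d(n^{C_d}3^{n^d/3})$ subsets of $[n]^d$ tile $\ZZ^d$, by applying the Moon--Moser theorem to Cayley graphs. We give a direct proof: one tile cuts the box into parts, and every tile with the same translation set takes exactly one point from each part. We also give short, self-contained proofs of their other three theorems, avoiding the Kahn--Park stability theorem and the classification of triangle configurations. In dimension two the argument removes their logarithmic factors, so the number of tiles is $\Theta(n3^{n^2/3})$ when $3\mid n$.
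\end{abstract}

\section{Introduction}

This paper gives elementary proofs of the known bounds on the number of translational tiles in a box.

\begin{defn}
A set $A\subseteq\ZZ^d$ \emph{tiles by} $Z\subseteq\ZZ^d$, written $\ZZ^d=A\oplus Z$, if the translates $A+z$, $z\in Z$, partition $\ZZ^d$. Such an $A$ is a \emph{tile}. The number of tiles contained in $[n]^d=\{1,\dots,n\}^d$ is denoted by $T(n,d)$.
\end{defn}

Individual tiles can be hard to understand, as the work of Coven and Meyerowitz~\cite{CM} on the line and of Greenfeld and Tao~\cite{GT} in high dimensions illustrates. Counting them has turned out to be easier. Benjamini, Kozma and Tzalik~\cite{BKT} used Shearer's entropy inequality to show that $T(n,d)=3^{n^d/3+o(n^d)}$, and conjectured that the error in the upper bound is only a polynomial factor. Ghosal, Lim and Tzalik~\cite{GLT} proved this conjecture. Our main purpose is to give a simpler proof of their theorem.

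\begin{theorem}\label{thm:upper}
For each $d\ge1$ we have $T(n,d)=O_d(n^{C_d}3^{n^d/3})$, where $C_d=10d\cdot3^d$.
\end{theorem}

Three further theorems are proved in~\cite{GLT}, and we shorten their proofs as well. The first describes almost all tiles of the line.

\begin{defn}
A subset of $\ZZ$ is an \emph{AP tile} if it tiles by $k\ZZ$ for some $k\ge1$.
\end{defn}

\begin{theorem}\label{thm:one}
All but $o(3^{n/3})$ of the tiles in $[n]$ are AP tiles. For $n=3m+s$ with $s\in\{0,1,2\}$,
\[
 T(n,1)=(c_s+o(1))3^m,\qquad
 (c_0,c_1,c_2)=\left(\frac{217}{17},\frac{312}{17},\frac{450}{17}\right).
\]
\end{theorem}

The second appears in~\cite{GLT} with an extra factor of $(\log n)^{O(1)}$.

\begin{theorem}\label{thm:two}
In the plane, $T(n,2)=O(n3^{n^2/3})$.
\end{theorem}

The third is a lower bound. It shows that Theorem~\ref{thm:two} is sharp up to a constant when $3\mid n$.

\begin{theorem}\label{thm:lower}
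Fix $d\ge1$. As $n\to\infty$ through multiples of $3$,
\[
 T(n,d)\ge(1-o(1))n^{\binom d2}3^{n^d/3}.
\]
\end{theorem}

As in~\cite{BKT,GLT}, we prove Theorem~\ref{thm:upper} by discarding sparse sets and fixing the part of $Z$ near the box. The substance of the theorem is the count of tiles for each such choice. In~\cite{GLT}, these tiles are shown to be maximal independent sets of a truncated Cayley graph, and the Moon--Moser theorem~\cite{MM} is applied. We observe that they are all transversals of a single partition of the box, which can be read off from any one of them. Their number is therefore at most the product of the part sizes. This needs no auxiliary graph, extremal theorem or induction.

For Theorems~\ref{thm:one} and~\ref{thm:two}, the proofs in~\cite{GLT} invoke the stability theorem of Kahn and Park~\cite{KP} and then classify the Cayley graphs that consist mostly of disjoint triangles. For a product of part sizes, stability is immediate, since each part of size other than three costs a constant factor. We use this to compare the neighbourhoods of two points of $Z$. If all such neighbourhoods nearly agree, then $Z$ has exact periods, and these are easy to count. For Theorem~\ref{thm:lower} we keep the triangular lattices of~\cite{GLT}, but choose generators that tell any two of them apart at once.

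\paragraph{Organisation.}
Section~\ref{sec:upper} begins with the complete proof of Theorem~\ref{thm:upper}. Its last subsection prepares for Theorems~\ref{thm:one} and~\ref{thm:two}, which occupy Sections~\ref{sec:one} and~\ref{sec:two}. Section~\ref{sec:lower} contains the lower bound, and Section~\ref{sec:conc} poses a question. References are given for credit only, and no proof depends on them.

\section{Upper bound in every dimension}\label{sec:upper}

Throughout, $Q=[n]^d$, $N=n^d$ and $K=10\cdot3^d$. The following lemma is the heart of the proof.

\begin{lemma}\label{lem:partition}
For any $W\subseteq\ZZ^d$, at most $3^{N/3}$ sets $A\subseteq Q$ have the property that
\begin{equation}\label{eq:sum}
 \text{for each $q\in Q$ there is exactly one $a\in A$ with $q+a\in W$.}
\end{equation}
\end{lemma}
\begin{proof}
Fix one such set $B$, and for $b\in B$ let $P_b=\{q\in Q:q+b\in W\}$. Property~\eqref{eq:sum} for $B$ says that the sets $P_b$ partition $Q$. Property~\eqref{eq:sum} for $A$, with $q=b$, says that $A$ has exactly one point in $P_b$. Since $k\le3^{k/3}$ for every positive integer $k$, the number of choices for $A$ is at most
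\[
 \prod_{b\in B}|P_b|\le\prod_{b\in B}3^{|P_b|/3}=3^{N/3}.\qedhere
\]
\end{proof}

The symmetry used here is familiar from domination theory, where it shows that all total perfect codes of a graph have the same size; see~\cite{GS}. For the link between such codes and group factorisations, see~\cite{KMG}.

If $A$ tiles by $Z$, we call $Y=-Z$ a \emph{reflected complement} of $A$. The tiling condition then reads
\begin{equation}\label{eq:tile}
 |A\cap(x+Y)|=1\qquad\text{for all }x\in\ZZ^d.
\end{equation}
Call $A\subseteq Q$ \emph{dense} if $|A|>N/10$, and \emph{sparse} otherwise. Both parts of the next observation go back to~\cite{BKT}.

\begin{obs}\label{obs:dense}
There are at most $1.4^N=o(3^{N/3})$ sparse sets. A reflected complement $Y$ of a dense tile has at most $K$ points in any translate of $[2n-1]^d$.
\end{obs}
\begin{proof}
The number of sparse sets is at most $\sum_{A\subseteq Q}9^{N/10-|A|}=(9^{1/10}\cdot10/9)^N\le1.4^N$. If $A$ is a dense tile and $y$ runs over the points of $Y$ in a translate of $[2n-1]^d$, the sets $A-y$ are disjoint, have more than $N/10$ points each, and lie in a cube with at most $3^dN$ points.
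\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Given a dense tile $A$ with reflected complement $Y$, put $W=Y\cap(Q+Q)$. Taking $x=-q$ in~\eqref{eq:tile} gives~\eqref{eq:sum}. By Observation~\ref{obs:dense} we have $|W|\le K$, so there are at most $(2n)^{dK}$ possibilities for $W$. Lemma~\ref{lem:partition} now yields
\[
 T(n,d)\le1.4^N+(2n)^{dK}3^{N/3}.\qedhere
\]
\end{proof}

\subsection{Stability for the finer bounds}

In dimensions one and two we need to know when the count falls well below $3^{N/3}$.

\begin{defn}
A \emph{pattern} is a set $S\subseteq Q-Q$ with $0\in S$ and $|S|\le K$. Write $S(p)=Q\cap(p+S)$. A set $A\subseteq Q$ \emph{fits} $S$ if $|A\cap S(p)|=1$ for all $p\in Q$. Given a pair of patterns $(S,S')$, a point $p\in Q$ is \emph{irregular} if $S(p)\ne S'(p)$ or $|S(p)|\ne3$. The \emph{defect} of the pair is its number of irregular points.
\end{defn}

We count by exposing one constraint at a time, in the spirit of~\cite{Wood,BGH}.

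\begin{lemma}\label{lem:stability}
There is $c=c(d)>0$ such that, if $(S,S')$ has defect $\delta$, then at most $e^{-c\delta}3^{N/3}$ sets fit both $S$ and $S'$.
\end{lemma}
\begin{proof}
Let $U=S\cup S'$. A translate of $U$ meets at most $4K^2$ translates of $U$, itself included. So we can greedily choose $t\ge\delta/(4K^2)$ irregular points $p_1,\dots,p_t$ for which the sets $p_i+U$ are disjoint.

List all the sets $S(p)$ and $S'(p)$, $p\in Q$, as $E_1,E_2,\dots$, beginning with the $t$ pairs $S(p_i),S'(p_i)$. Within each of these pairs, put first a set of size other than three, if there is one. Let $P_j=E_j\setminus(E_1\cup\dots\cup E_{j-1})$. Since $p\in S(p)$, the nonempty $P_j$ partition $Q$. Each of the $t$ pairs produces a nonempty part of size other than three. Indeed, either its first set is such a part, or its two sets are distinct triples containing $p_i$, and the second adds one or two new points.

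Suppose that $A$ fits both patterns, and expose $A\cap P_1,A\cap P_2,\dots$ in turn. If a point of $A$ exposed earlier lies in $E_j$, then $A\cap P_j$ is empty. Otherwise it is a single point. Thus there are at most $\prod_{P_j\ne\emptyset}|P_j|$ choices for $A$. As $k\le0.97\cdot3^{k/3}$ for all positive integers $k\ne3$, this product is at most $0.97^t\,3^{N/3}$.
\end{proof}

From now on, fix a reflected complement $Y$ for each dense tile $A$. For $y\in Y$, the set
\[
 S_y=(Y-y)\cap(Q-Q)
\]
is a pattern by Observation~\ref{obs:dense}. We have $S_y(p)=Q\cap(p-y+Y)$ for $p\in Q$, so $A$ fits $S_y$ by~\eqref{eq:tile}. Choose $y,y'\in Y$, possibly equal, to maximise the defect of $(S_y,S_{y'})$. We call this pair the \emph{signature} of $A$, and its defect the \emph{defect} of $A$. There are at most $(2n)^{2dK}$ signatures, and Lemma~\ref{lem:stability} bounds the number of tiles with each.

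\section{Typical tiles in dimension one}\label{sec:one}

Here $d=1$. The count of AP tiles is the calculation of~\cite[Proposition~3.1]{GLT}, which we include for completeness.

\begin{prop}\label{prop:ap}
For $n=3m+s$ with $s\in\{0,1,2\}$, there are $(c_s+o(1))3^m$ AP tiles in $[n]$.
\end{prop}
\begin{proof}
The sets that tile by $k\ZZ$ are the complete residue systems modulo $k$, so no set arises for two values of $k$. Their number $F(k)$ is the product of the sizes of the $k$ residue classes in $[n]$. If $k\le n/4$ or $n/2\le k\le n$, no class has size three. Since $j\le2^{j/2}$ for positive integers $j\ne3$, these $k$ contribute at most $n2^{n/2}=o(3^m)$. For the other $k$,
\[
 F(k)=\begin{cases}
 3^{4k-n}4^{n-3k}=3^m(4/3)^s(64/81)^{m-k},& n/4<k\le m,\\
 3^{n-2k}2^{3k-n}=3^m(3/2)^s(8/9)^{k-m},& m<k<n/2.
 \end{cases}
\]
The two geometric series give the constant $\frac{81}{17}(4/3)^s+8(3/2)^s=c_s$.
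\end{proof}

\begin{lemma}\label{lem:gaps}
A dense tile that is not an AP tile has defect at least $n/2$.
\end{lemma}
\begin{proof}
The set $Y$ is unbounded in both directions and is not an arithmetic progression. Let $g$ be the shortest gap between consecutive elements of $Y$. Choose $y\in Y$ followed by a gap of length $g$, and $y'\in Y$ followed by a longer gap. If $g\ge n/2$, no translate of $Y$ has three points in $[n]$, so every point is irregular for $(S_y,S_{y'})$. If $g<n/2$, every $p\in[n-g]$ is irregular, because $p+g\in S_y(p)\setminus S_{y'}(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By Observation~\ref{obs:dense} and Lemmas~\ref{lem:stability} and~\ref{lem:gaps}, at most
\[
 1.4^n+(2n)^{2K}e^{-cn/2}3^{n/3}=o(3^{n/3})
\]
tiles are not AP tiles. Proposition~\ref{prop:ap} counts the rest.
\end{proof}

\section{Tight bounds in dimension two}\label{sec:two}

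Here $d=2$. We show that a signature of small defect is nearly determined by the periods of $Y$, and then count the possibilities for those periods.

\subsection{Periods}

Let $A$ be a dense tile of defect $\delta$, and put
\[
 \Lambda=\{v\in\ZZ^2:Y+v=Y\},\qquad M=(K+1)\delta.
\]
Call $p\in Q$ \emph{good} if $|Q\cap(p+\Lambda)|=3$. Adapting the division of generators in~\cite{GLT}, call $v\in Q-Q$ \emph{light} if
\[
 |Q\cap(Q-v)|=(n-|v_1|)(n-|v_2|)\le\delta.
\]
There are at most $4\delta^2$ light vectors.

\begin{lemma}\label{lem:periods}
Each $S_y$ is the union of $\Lambda\cap(Q-Q)$ and a set of light vectors. Moreover, all but at most $M$ points of $Q$ are good, and $\bigl||A|-N/3\bigr|\le M$.
\end{lemma}
\begin{proof}
Clearly $\Lambda\cap(Q-Q)\subseteq S_y$. Suppose that $v\in S_y$ is not light. If $v\notin S_{y'}$ for some $y'\in Y$, then all points of $Q\cap(Q-v)$ are irregular for $(S_y,S_{y'})$, contrary to the maximality of $\delta$. Hence $Y+v\subseteq Y$. The same reasoning applies to $-v\in S_{y+v}$, so $v\in\Lambda$.

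Let $(S,S')$ be the signature of $A$. Discard its $\delta$ irregular points, and discard $Q\cap(Q-v)$ for each light $v\in S$. This removes at most $M$ points. For each remaining $p$, the set $Q\cap(p+\Lambda)$ equals $S(p)$, so it has three points, exactly one of them in $A$. These triples are pairwise equal or disjoint and cover all but at most $M$ points of $Q$. Both remaining assertions follow.
\end{proof}

Sliding the square by one unit produces a period of a special form.

\begin{lemma}\label{lem:slide}
If some $v\in\Lambda$ has $0<|v_1|<n$ and $|v_2|<n-M$, then $\Lambda$ contains a vector $(n,t)$ with $|t|<n$. The same holds with the coordinates interchanged.
\end{lemma}
\begin{proof}
We may assume $v_1>0$. More than $M$ values $h\in[n]$ satisfy $h+v_2\in[n]$. For one of them, both $p=(n-v_1,h)$ and $p+(1,0)$ are good. The coset $p+\Lambda$ then has equally many points in $Q$ and in $Q-(1,0)$. It contains the point $p+v$ of the column $\{n\}\times[n]$, so it also contains a point of $\{0\}\times[n]$. Take the difference of these two points.
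\end{proof}

\subsection{Counting signatures}

\begin{prop}\label{prop:signatures}
There is an absolute constant $C$ such that, for all $\delta\ge0$, at most $C(\delta+1)^Cn$ signatures have defect $\delta$.
\end{prop}
\begin{proof}
If $M\ge n/2$, the bound $(2n)^{4K}$ on the number of all signatures suffices. So assume $M<n/2$. By Lemma~\ref{lem:periods}, each value of $\Lambda\cap(Q-Q)$ allows at most $(4\delta^2+1)^{2K}$ signatures. We show that there are $O((M+1)n)$ such values.

Suppose first that $\Lambda$ contains vectors $(n,t)$ and $(t',n)$ with $|t|,|t'|<n$. They generate a lattice $\Lambda_0$ of index $n^2-tt'\in(0,2n^2)$. The set $Y$ is a union of some number $j$ of cosets of $\Lambda_0$, and reducing $\ZZ^2=A\oplus(-Y)$ modulo $\Lambda_0$ gives
\[
 n^2-tt'=j|A|.
\]
As $A$ is dense, $j<20$. Lemma~\ref{lem:periods} leaves at most $2M+1$ values for $|A|$, and each value of $tt'$ comes from at most $4n$ pairs $(t,t')$. Hence there are $O((M+1)n)$ choices for $j$ and $\Lambda_0$. Since $Y$ is also a union of cosets of $\Lambda$, the index $[\Lambda:\Lambda_0]$ divides $j$. Thus $\Lambda_0\subseteq\Lambda\subseteq j^{-1}\Lambda_0$, which leaves $O(1)$ choices for $\Lambda$.

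Otherwise, by symmetry, we may suppose that $\Lambda$ contains no $(t',n)$ with $|t'|<n$. By Lemma~\ref{lem:slide},
\begin{equation}\label{eq:horizontal}
 v\in\Lambda,\quad |v_1|<n-M,\quad |v_2|<n\qquad\Longrightarrow\qquad v_2=0.
\end{equation}
Take a good point $p$ in the column $\{M+1\}\times[n]$, and another point $p+v$ of $Q\cap(p+\Lambda)$. Then $-M\le v_1<n-M$, so~\eqref{eq:horizontal} applies. Thus $\Lambda$ contains a vector $(g,0)$ with $0<g<n-M$, and we take $g$ least. Any vector of $\Lambda\cap(Q-Q)$ can be brought into the range of~\eqref{eq:horizontal} by adding a multiple of $(g,0)$, so its second coordinate is zero. Therefore $\Lambda\cap(Q-Q)$ consists of the multiples of $(g,0)$ in $Q-Q$, and there are fewer than $n$ choices for it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Observation~\ref{obs:dense}, Lemma~\ref{lem:stability} and Proposition~\ref{prop:signatures} give
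\[
 T(n,2)\le1.4^N+Cn3^{N/3}\sum_{\delta\ge0}(\delta+1)^Ce^{-c\delta}=O(n3^{N/3}).\qedhere
\]
\end{proof}

\section{The lower bound}\label{sec:lower}

Let $3\mid n$. Following~\cite{GLT}, we take many triangular lattices and show that any two share few tiles. The simplification comes from choosing all the generators inside $Q-Q$.

For an array $x=(x_{ij})_{1\le i<j\le d}$ with entries in $[n-1]$, let $L_x$ be the lattice generated by
\begin{align*}
 w_d&=(x_{1d},\dots,x_{d-1,d},\,n/3),\\
 w_j&=(x_{1j},\dots,x_{j-1,j},\ x_{jd}-n,\ x_{j+1,d},\dots,x_{d-1,d},\,n/3)\qquad(1\le j<d).
\end{align*}
Let $\mathcal F_x$ be the family of subsets of $Q$ that tile by $L_x$. By a \emph{slab} we mean a translate of $[n]^{d-1}\times[n/3]$.

\begin{obs}\label{obs:slab}
Every slab contains exactly one point of each coset of $L_x$. Hence the cosets cut $Q$ into $N/3$ triples, and $\mathcal F_x$ consists of their $3^{N/3}$ transversals.
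\end{obs}
\begin{proof}
The basis $w_d-w_1,\dots,w_d-w_{d-1},w_d$ forms the columns of an upper triangular matrix with diagonal $(n,\dots,n,n/3)$. Adjusting coordinates from last to first therefore moves any point into a given slab in exactly one way. Finally, $Q$ is a disjoint union of three slabs.
\end{proof}

The last step of the next proof is the independence argument of~\cite[Claim~5.2]{GLT}.

\begin{claim}\label{claim:overlap}
If $x\ne x'$, then $|\mathcal F_x\cap\mathcal F_{x'}|\le(8/9)^{n/3}3^{N/3}$.
\end{claim}
\begin{proof}
Some generator $w=w_j$ of $L_x$ differs from the corresponding generator $w_j'$ of $L_{x'}$. Their last coordinates agree and their other coordinates differ by less than $n$, so they lie in a common slab. By Observation~\ref{obs:slab}, $w\notin L_{x'}$.

All coordinates of $w$ are less than $n$ in absolute value. So there is $u\in[n]^{d-1}$ such that $p_h=(u,h)$ and $p_h+w$ lie in $Q$ for all $h\in[n/3]$. These $2n/3$ points lie in distinct cosets of $L_{x'}$, because $w\notin L_{x'}$ and the last coordinate is constant modulo $n/3$ on each coset. A uniformly random member of $\mathcal F_{x'}$ therefore contains each of them independently with probability $1/3$. To belong to $\mathcal F_x$ it must contain none of the pairs $\{p_h,p_h+w\}$, and this has probability $(8/9)^{n/3}$.
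\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
There are $R=(n-1)^{\binom d2}$ arrays. By Observation~\ref{obs:slab} and Claim~\ref{claim:overlap},
\[
 T(n,d)\ge\Bigl|\bigcup_x\mathcal F_x\Bigr|
 \ge\Bigl(R-\binom R2(8/9)^{n/3}\Bigr)3^{N/3}
 =(1-o(1))n^{\binom d2}3^{N/3}.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:conc}

We have not tried to optimise $C_d$. Theorems~\ref{thm:one}, \ref{thm:two} and~\ref{thm:lower} show that the best exponent is $\binom d2$ for $d=1,2$.

\begin{question}
Is $T(n,d)=O_d\bigl(n^{\binom d2}3^{n^d/3}\bigr)$ for every $d\ge3$?
\end{question}

The proof of Lemma~\ref{lem:periods} works in every dimension. A positive answer would therefore follow if the dense tiles of defect $\delta$ gave rise to only $(\delta+2)^{O_d(1)}n^{\binom d2}$ sets $\Lambda\cap(Q-Q)$.

\end{document}
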